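\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\pr}{\par \vspace{3mm}\noindent [{\bf Proof}] \qquad}
\newcommand{\prend}{\hfill $\Box$ \par \vspace{3mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\CA}{{\cal A}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CW}{{\cal W}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\new}{{\rm new}}
\newcommand{\e}{{\bf e}}
\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal Modular Differential Equations of\\ Doublet and Triplet Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang conjectured that the modular differential equation of the vacuum supercharacter
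of the doublet algebra $\CA(4m+2)$ has order $3m+2$.
In this paper, we prove that a monic equation of this order exists for every $m$
and that it is minimal for a class of $m$ including all those with $2m+1$ square-free.
On the other hand, we show that it is not minimal for $m=4$ and $m=13$.
For $m=4$, the least order is $12$.
We also determine, for every $m$, the least order of an equation which need not be monic.
As another application, we show that the vacuum character of the triplet algebra $\CW(p)$
satisfies a monic equation of order $9p/4$, instead of $3p-1$, whenever $4$ divides $p$.
\end{abstract}

\section{Introduction}
In this paper, we study the least order of a modular differential equation
for two families of non-rational vertex operator (super)algebras (shortly VOAs).
By the work of Zhu \cite{Zh}, the characters of a $C_2$-cofinite VOA satisfy such an equation.
Without rationality, their modular transforms may involve powers of $\tau$, see \cite{Mi}.
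Beem and Rastelli \cite{BR} have used the monic equation of least order
as an invariant of a four-dimensional superconformal field theory.
Its order has mostly been found by computer, one theory at a time.

Our main target is the doublet algebra $\CA(4m+2)$ of Feigin, Feigin and Tipunin \cite{FFT}.
Throughout this paper, $m\geq 1$ and $P=2m+1$.
The central charge is $c=-2(3m+1)(8m+1)/P$, and the vacuum supercharacter, including the factor $q^{-c/24}$, is
\begin{equation}\label{Zm}
Z_m(\tau)=\frac{1}{\eta(\tau)}\sum_{r\in\Z}(-1)^{r-1}\,r\,q^{(2Pr-1)^2/8P},
\qquad q=e^{2\pi i\tau}.
\end{equation}
Jiang \cite{J2} identified this series with the Schur index of the
Argyres--Douglas theory $(A_2,D_{3m+1})$.
He conjectured that its modular differential equation has order $3m+2$
and verified this for $m=1,2,3$. For $m=1$, see also \cite{J1}.

For a function $F$, let $s(F)$ denote the least order of a monic modular differential
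equation satisfied by $F$, and let $\langle F\rangle$ denote the span of the functions
$F(\gamma\tau)$ with $\gamma\in SL_2(\Z)$. See \S 2.1 for the definitions.
The conjecture has two parts: an equation of order $3m+2$ exists, and $s(Z_m)=3m+2$.
The first part is always true. \\

\noindent
{\bf Theorem \ref{EXI}}\quad {\it
For every $m$, $Z_m$ satisfies a monic equation of order $3m+2$. Its indicial roots are
$n^2/8P-1/24$ for $n=1,3,\ldots,2P-1$, and those with $n\leq P$ are double.}\\

The second part depends on the square factors of $P$.
The reason is that the modular transforms of $Z_m$ need not span all solutions of this equation. \\

\noindent
{\bf Theorem \ref{ORB}}\quad {\it
Let $\mu$ be the M\"obius function. For every $m$,
$$\dim\langle Z_m\rangle=\frac12\sum_{d^2\mid P}\mu(d)\left(\frac{3P}{d^2}+1\right).$$
This is the least order of a modular differential equation for $Z_m$ which need not be monic.}\\

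In particular, $s(Z_m)=3m+2$ if $P$ is square-free.
The monic equation can remain minimal even when $\langle Z_m\rangle$ is smaller. \\

\noindent
{\bf Theorem \ref{MIN}}\quad {\it
If $9\nmid P$ and there is at most one prime whose square divides $P$, then $s(Z_m)=3m+2$.}\\

However, the second part of the conjecture is false, and it fails at the first value
which was not checked in \cite{J2}. \\

\noindent
{\bf Theorem \ref{CEX}}\quad {\it
We have $s(Z_4)=12<14$ and $s(Z_{13})\leq 40<41$.}\\

We do not determine the exact value of $s(Z_m)$ when $P$ is a proper multiple of $9$
or is divisible by the squares of two different primes.
In those cases we only have $\dim\langle Z_m\rangle\leq s(Z_m)\leq 3m+2$,
apart from the bound for $m=13$.

The same method applies to the triplet algebra $\CW(p)$, $p\geq2$, whose vacuum character is
\begin{equation}\label{Yp}
Y_p(\tau)=\frac{1}{\eta(\tau)}\sum_{r\in\Z}(2r+1)\,q^{(2pr+p-1)^2/4p}.
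\end{equation}
The characters of $\CW(p)$ and their modular transforms span a space of dimension $3p-1$ \cite{F},
and Adamovi\'c and Milas \cite{AM} have studied the corresponding equation of order $3p-1$.
For the vacuum character alone, the order drops in an infinite family. \\

\noindent
{\bf Theorem \ref{TRI}}\quad {\it
If $p$ is square-free, then $s(Y_p)=3p-1$.
If $4\mid p$, then $s(Y_p)\leq 9p/4$, with equality if the odd part of $p$ is square-free.}\\

We use two classical tools.
The first is the modular Wronskian, see \cite{MMS}, \cite{Ma} and,
for the logarithmic case, \cite{KM}.
The second is the decomposition of the theta functions of a given index into old and new parts,
which is due to Skoruppa \cite{Sk}.
We include proofs of what we need from both.
The use of the modular orbit of a Schur index to predict the order of its equation
appears in \cite{ZPW}.

The paper is arranged as follows.
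Section 2 contains two lemmas on Wronskians.
In Section 3, we find the span of the modular transforms of a theta function plus its derivative.
We prove the positive results for the doublet algebras in Section 4
and give the counterexamples in Section 5.
The triplet algebras are treated in Section 6.

\section{Preliminary results}
\subsection{Notation}
Let $\Gamma=SL_2(\Z)$ act on the upper half plane $\HH$, and set $\e(x)=e^{2\pi ix}$.
For an even integer $w$ and $\gamma=\begin{pmatrix}a&b\cr c&d\end{pmatrix}\in\Gamma$, we write
$(F|_w\gamma)(\tau)=(c\tau+d)^{-w}F(\gamma\tau)$.
The ring of holomorphic modular forms for $\Gamma$ is $\CM=\oplus_w\CM_w=\C[E_4,E_6]$,
and $\Delta=\eta^{24}$.

By a {\it $q$-function} we mean a finite sum $F=\sum_i\tau^iF_i$, where each $F_i$ is a Laurent
series in some $q^{1/N}$ which has finitely many negative powers and converges on $\HH$.
This expression is unique, and a periodic $q$-function has no terms with $i>0$.
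We denote by $\ord F$ the least exponent of $q$ which occurs in $F$.

Set $\vartheta=q\frac{d}{dq}$ and
$$D^j=\left(\vartheta-\tfrac{j-1}{6}E_2\right)\cdots\left(\vartheta-\tfrac16E_2\right)\vartheta,
\qquad D^0=1,$$
where $E_2=1-24q-\cdots$.
A {\it modular differential operator of weight $w$} is a nonzero operator
$$L=\sum_j g_jD^j \qquad\mbox{with } g_j\in\CM_{w-2j}.$$
Its order is the largest $j$ with $g_j\not=0$, and $L$ is {\it monic} if this $g_j$ is $1$.
We call $LF=0$ a modular differential equation. We have
\begin{equation}\label{COV}
L(F|_0\gamma)=(LF)|_w\gamma \qquad\mbox{and}\qquad \ord(LF)\geq\ord F .
\end{equation}
Thus, if $LF=0$, then $L$ annihilates $\langle F\rangle$ and so its order is at least
$\dim\langle F\rangle$.
If $L$ is monic of order $j$, then $(\vartheta-\frac j6E_2)L$ is monic of order $j+1$.

\subsection{Wronskians}
\begin{lmm}\label{WR}
Let $F_1,\ldots,F_n$ $(n\geq1)$ be linearly independent $q$-functions whose span $U$ is stable
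under $|_w\gamma$ for all $\gamma\in\Gamma$. Then we have: \\
(1) $12\sum_i\ord F_i\leq n(w+n-1)$. \\
(2) If $w=0$, then $U$ is the solution space of a modular differential equation of order $n$.
If moreover equality holds in (1), then this equation can be taken to be monic.
\end{lmm}

\pr
Let $W=\det(\vartheta^jF_i)_{0\leq j<n}\not=0$.
The determinant does not change if we replace $\vartheta^j$ by the $j$-fold Serre derivative
starting in weight $w$.
Hence $W$ transforms in weight $n(w+n-1)$ with a character $\chi$ of $\Gamma$.
Since $\chi^{12}=1$, the valence formula applies to $W^{12}$ and gives
\begin{equation}\label{VAL}
\ord W+\sum_{x\in\Gamma\backslash\HH}\frac{\ord_xW}{e_x}=\frac{n(w+n-1)}{12},
\end{equation}
where $e_x$ is the order of the stabilizer of $x$ in $PSL_2(\Z)$.
As $\ord W\geq\sum_i\ord F_i$, we obtain (1).

Let $w=0$. For a set $I$ of $n$ nonnegative integers, put $W_I=\det(D^jF_i)_{j\in I}$.
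It transforms in weight $2\sum_{j\in I}j$ with the same character $\chi$, and
\begin{equation}\label{WI}
\ord W_I\geq\sum_i\ord F_i .
\end{equation}
By expanding a determinant of size $n+1$, we see that $U$ is annihilated by
$$\sum_{j=0}^n(-1)^{n-j}\,\frac{W_{\{0,\ldots,n\}\setminus\{j\}}}{W}\,D^j .$$
After multiplication by $W^{12}\Delta^k$ with $k$ large, all coefficients lie in $\CM$.
If equality holds in (1), then (\ref{VAL}) shows that $W$ has no zero on $\HH$ and that
$\ord W=\sum_i\ord F_i$. In this case the coefficients already lie in $\CM$ by (\ref{WI}).
\prend

If the Wronskian has only a few zeros, we can remove them by raising the order a little.

\begin{lmm}\label{REM}
Let $F_1,\ldots,F_n$ and $U$ be as in Lemma \ref{WR} with $w=0$, and let $t\geq1$ be an integer such that
$$n(n-1)-12\sum_i\ord F_i<4t .$$
Then $U$ is annihilated by a monic operator of order less than $n+t$.
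\end{lmm}

\pr
Give $D^j$ the weight $2j$, and let $K$ be the graded submodule of the free module
$\oplus_{j<n+t}\CM D^j$ spanned by the modular differential operators which annihilate $U$.
Put $v_j=(D^jF_i)_i$. The vectors $v_0,\ldots,v_{n-1}$ are independent over the field of meromorphic
functions on $\HH$, and Cramer's rule expresses each $v_j$ in terms of them with coefficients $\pm W_I/W$.
Clearing denominators as above, we see that $K$ has rank $t$.

The quotient of the free module by $K$ is torsion-free.
Since $\CM$ is a polynomial ring in two variables, $K$ is free.
Choose a homogeneous basis of $K$, and let $p_J\in\CM$ be the maximal minors of its
$t\times(n+t)$ coefficient matrix.
After localization at a prime ideal of height one, $K$ is a direct summand,
and so the $p_J$ have no common factor.
Hence they have no common zero on $\HH\cup\{\infty\}$.

The rows of the matrix form a basis of the linear relations among $v_0,\ldots,v_{n+t-1}$.
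Therefore the minor $p$ of the last $t$ columns is nonzero, and $p_J/p=\pm W_{J^c}/W$,
where $J^c$ is the complement of $J$.
At each point, choose $J$ so that $p_J$ does not vanish there.
Using (\ref{WI}) at the cusp, we get
$$\ord_xp\leq\ord_xW\quad(x\in\HH),\qquad \ord\,p\leq\ord W-\sum_i\ord F_i .$$
By (\ref{VAL}) and the valence formula for $p$, the weight of $p$ is at most
$n(n-1)-12\sum_i\ord F_i<4t$.
Hence some nonzero entry of the matrix has weight less than $4$, and so it is a constant.
The later entries in its row have negative weight and vanish.
This row is a scalar multiple of a monic operator.
\prend

\section{Theta functions and their transformations}
\subsection{Invariant subspaces}
Fix an integer $M\geq1$, and let $E_M$ be the space of functions on $\Z/2M\Z$ with the standard inner product.
Let $\delta_k$ be the characteristic function of $k$. We define unitary operators
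$$(T\varphi)(k)=\e\Big(\frac{k^2}{4M}\Big)\varphi(k),\qquad
(S\varphi)(k)=\frac1{\sqrt{2M}}\sum_{l \bmod 2M}\e\Big(-\frac{kl}{2M}\Big)\varphi(l).$$
A subspace $E\subseteq E_M$ is called {\it stable} if it is stable under $S$ and $T$.
Since $(S^2\varphi)(k)=\varphi(-k)$, such an $E$ is the sum of its even part $E^+$ and its odd part $E^-$,
and both are stable. Set
$$\Theta[\varphi]=\frac1\eta\sum_{k\in\Z}\varphi(k)q^{k^2/4M},\qquad
\Phi[\varphi]=\frac1\eta\sum_{k\in\Z}k\,\varphi(k)q^{k^2/4M}.$$
These depend only on the even part and on the odd part of $\varphi$, respectively.
The transformation law of theta functions \cite[\S 5]{EZ} gives
\begin{equation}\label{TR}
\begin{array}{ll}
\Theta[\varphi](\tau+1)=\e(-\frac1{24})\Theta[T\varphi](\tau),\qquad&
\Theta[\varphi](-1/\tau)=\Theta[S\varphi](\tau),\\[1mm]
\Phi[\varphi](\tau+1)=\e(-\frac1{24})\Phi[T\varphi](\tau),&
\Phi[\varphi](-1/\tau)=\tau\,\Phi[S\varphi](\tau).
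\end{array}
\end{equation}
For a stable subspace $E$, we put
$$\CS(E)=\Theta[E^+]\oplus\Phi[E^-]\oplus\tau\Phi[E^-].$$
If $\varphi$ is even, $\psi$ is odd and $\Theta[\varphi]+\Phi[\psi]=0$,
then $\varphi(k)+k\psi(k)=0$ for all $k\geq0$, and so $\varphi=\psi=0$ by periodicity.
Hence the sum is direct and
$$\dim\CS(E)=\dim E^++2\dim E^-.$$
By (\ref{TR}), $\CS(E)$ is $\Gamma$-invariant in weight $0$.

\begin{lmm}\label{SUB}
Every $\Gamma$-invariant subspace of $\CS(E_M)$ is of the form $\CS(E)$.
In particular, if $ab\not=0$, then $\langle a\Theta[\varphi]+b\Phi[\varphi]\rangle=\CS(E)$,
where $E$ is the smallest stable subspace containing $\varphi$.
\end{lmm}

\pr
Put $N=24M$, and define operators on $\CS(E_M)$ by
$$\nu F=\frac{F(\tau+N)-F(\tau)}{N},\qquad \sigma F=F(-1/\tau),\qquad \nu'=-\sigma\nu\sigma .$$
By (\ref{TR}), $\nu$ sends $\tau\Phi[\psi]$ to $\Phi[\psi]$ and kills the other two summands.
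Similarly, $\nu'$ sends $\Phi[\psi]$ to $\tau\Phi[\psi]$ and kills the other two summands.
Thus $\nu\nu'$ and $\nu'\nu$ are the projections onto the second and the third summand.
Hence an invariant subspace is of the form $\Theta[A]\oplus\Phi[B]\oplus\tau\Phi[B]$ with
$A\subseteq E_M^+$ and $B\subseteq E_M^-$. The subspaces $A$ and $B$ are stable by (\ref{TR}).
\prend

\subsection{The new part}
For a square-free $d$ with $d^2\mid M$, let $O_d$ be the space of functions which are supported on
$d\Z$ and have period $2M/d$. The operator $S$ exchanges these two conditions.
The operator $T$ preserves $O_d$, because $((k+2M/d)^2-k^2)/4M=k/d+M/d^2$.
The map which sends $\varphi$ to the function $i\mapsto\varphi(di)$ identifies $O_d$ with $E_{M/d^2}$.
Let $E_M^{\new}$ be the orthogonal complement of the sum of the $O_\ell$,
where $\ell$ runs over the primes with $\ell^2\mid M$. It is a stable subspace.

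Write $\Z/2M\Z=\oplus_\ell G_\ell$, where $G_\ell$ is the $\ell$-primary part.
This decomposition is orthogonal for the quadratic form $Q(k)=k^2/4M\in\Q/\Z$,
whose bilinear form is $\beta(k,l)=kl/2M$. Hence $E_M$ is the tensor product of the function spaces on the $G_\ell$,
and $T=\otimes T_\ell$ and $S=\otimes S_\ell$.
The subspace $O_\ell$ is defined by conditions on the factor at $\ell$ only,
and $O_d=\cap_{\ell\mid d}O_\ell$.

\begin{prn}\label{CYC}
If $\gcd(k,M)=1$, then $E_M^{\new}$ is the smallest stable subspace containing $\delta_k$.
\end{prn}

\pr
Clearly $\delta_k\in E_M^{\new}$.
The order of $T_\ell$ is a power of $\ell$, and so $T_\ell$ is a power of $T$.
Hence a stable subspace is stable under the algebra $R_\ell$ generated by $T_\ell$ and
$\widehat T_\ell=ST_\ell S^{-1}$. This algebra acts on the factor at $\ell$ only and is closed under adjoints.
Let $k_\ell$ be the component of $k$ in $G_\ell$, and let $X$ be the orthogonal complement of
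$R_\ell\delta_{k_\ell}$ in this factor.
It is enough to show that $X$ satisfies the conditions defining $O_\ell$ if $\ell^2\mid M$,
and that $X=0$ otherwise.

Let $ab\equiv1$ modulo a large power of $\ell$.
By completing the square, the $(x,y)$ entry of $\widehat T_\ell^{\,a}$ is
$$\frac1{|G_\ell|}\sum_{z\in G_\ell}\e\big(aQ(z)+\beta(z,y-x)\big)=g\,\e\big(-bQ(y-x)\big)$$
for a constant $g$, which is nonzero since $\widehat T_\ell$ is invertible.
Thus $T_\ell^b\widehat T_\ell^{\,a}T_\ell^b$ has the entries $g\,\e(b\beta(x,y))$.
It follows that $R_\ell$ contains $S_\ell$ and the operators $\varphi(x)\mapsto\varphi(bx)$
for all $b$ prime to $\ell$.

The space $X$ is stable under $R_\ell$, and its elements vanish at $k_\ell$.
If $\ell\nmid M$, then $\ell=2$ and $|G_2|=2$.
As $S_2$ does not preserve a coordinate line, we have $X=0$.

Let $\ell\mid M$. Then $k_\ell$ generates $G_\ell$, and so the elements of $X$ are supported on $\ell G_\ell$.
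Since $S_\ell X=X$, they are also invariant under translation by the subgroup of order $\ell$.
If $\ell^2\mid M$, these are the conditions defining $O_\ell$.
If $\ell$ is odd and $\ell^2\nmid M$, then $|G_\ell|=\ell$ and so $X=0$.
If $\ell=2$ and $4\nmid M$, then $X\subseteq\C(\delta_0+\delta_M)$.
This line is not stable under $T_2$ because $Q(M)=1/2$, and so $X=0$ again.
\prend

\section{Doublet algebras}
\subsection{The equation of order $3m+2$}
In this section and the next, we take $M=2P$ and set
$$\lambda(x)=\frac{x^2}{8P}-\frac1{24}.$$
Let $E\subseteq E_M$ be the space of functions which are supported on the odd integers and satisfy
$\varphi(k+2P)=-\varphi(k)$.
These two conditions concern only the factor at $2$, and $S$ exchanges them.
Since $(k+2P)^2\equiv k^2 \pmod{8P}$ for odd $k$, the space $E$ is stable.
It is spanned by the functions $\varphi_j=\delta_j-\delta_{j+2P}$ with $j$ odd,
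and we have $\dim E^+=m$ and $\dim E^-=m+1$. Hence
$$\CS:=\CS(E)\quad\mbox{has dimension}\quad 3m+2=\frac{3P+1}2 .$$

For odd $j$, put $\Theta_j=\Theta[\varphi_j]$, $\Phi_j=\Phi[\varphi_j]$ and
$$B_j=\Phi_j-j\Theta_j=\frac{2P}{\eta}\sum_{r\in\Z}(-1)^r\,r\,q^{(j+2Pr)^2/8P}.$$
Both $\Theta_j$ and $\Phi_j$ change sign under $j\mapsto j+2P$.
We also have $\Theta_{-j}=\Theta_j$, $\Phi_{-j}=-\Phi_j$ and $\Theta_P=0$.
By (\ref{Zm}), $Z_m=B_1/2P$. From the definitions,
\begin{equation}\label{ORD}
\begin{array}{ll}
\ord\,\Theta_j,\ \ord\,\Phi_j\geq\lambda(j)\qquad&\mbox{if }|j|\leq P,\\[1mm]
\ord B_j\geq\lambda(2P-|j|)&\mbox{if }|j|<2P .
\end{array}
\end{equation}

\begin{thm}\label{EXI}
For every $m$, $Z_m$ satisfies a monic equation of order $3m+2$. Its indicial roots are
$n^2/8P-1/24$ for $n=1,3,\ldots,2P-1$, and those with $n\leq P$ are double.
\end{thm}

\pr
The space $\CS$ has the basis
\begin{equation}\label{BAS}
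\Phi_j,\ \tau\Phi_j\quad(j=1,3,\ldots,P),\qquad B_j\quad(j=1,3,\ldots,P-2).
\end{equation}
By (\ref{ORD}), their orders are at least $\lambda(n)$, where $n$ runs twice over $1,3,\ldots,P$
and once over $P+2,\ldots,2P-1$. The sum of the squares of these $n$ is
$$\frac{P(4P^2-1)}3+\frac{P(P+1)(P+2)}6=P^2(3m+2).$$
Therefore
\begin{equation}\label{SUM}
12\sum\lambda(n)=(3m+2)\Big(\frac{3P}2-\frac12\Big)=(3m+2)(3m+1).
\end{equation}
By Lemma \ref{WR}, all the bounds are attained and $\CS$ is the solution space of a monic equation.
The leading terms of (\ref{BAS}) give the indicial roots.
\prend

Set $E^{\new}=E\cap E_M^{\new}$.

\begin{thm}\label{ORB}
We have $\langle Z_m\rangle=\CS(E^{\new})$ and
$$\dim\langle Z_m\rangle=\frac12\sum_{d^2\mid P}\mu(d)\left(\frac{3P}{d^2}+1\right).$$
This is the least order of a modular differential equation for $Z_m$ which need not be monic.
\end{thm}

\pr
Let $\pi$ and $\pi_d$ be the orthogonal projections onto $E$ and $O_d$.
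They commute with $S$ and $T$. As $d$ is odd, they act on different tensor factors and so commute with each other.
Since $\varphi_1=2\pi(\delta_1)$, Proposition \ref{CYC} shows that the smallest stable subspace containing
$\varphi_1$ is $\pi(E_M^{\new})=E^{\new}$. Lemma \ref{SUB} gives the first assertion.

The projection onto $E_M^{\new}$ is $\prod_\ell(1-\pi_\ell)=\sum_d\mu(d)\pi_d$.
The identification of $O_d$ with $E_{M/d^2}$ preserves parity and takes $E\cap O_d$
to the space $E$ for $P/d^2$.
Hence $\dim\CS(E\cap O_d)=(3P/d^2+1)/2$.
We obtain the formula by taking traces on $E^+$ and $E^-$.
The last assertion comes from Lemma \ref{WR}(2) and the remark after (\ref{COV}).
\prend

\subsection{Minimality}
Suppose that $\ell$ is the only prime whose square divides $P$, and put $t=P/\ell$.
A function $\psi\in E\cap O_\ell$ is supported on $\ell\Z$, has period $4t$,
and changes sign under translation by $2P=2t\ell$.
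As $\ell$ is odd, $\psi(k+2t)=-\psi(k)$.
Since the inner product of $\psi$ and $\varphi_j$ is $2\psi(j)$, we have
\begin{equation}\label{NEW}
\varphi_j\in E^{\new}\ \mbox{ if }\ell\nmid j,\qquad
\varphi_j+\varphi_{j+2t}\in E^{\new}\ \mbox{ for all odd }j.
\end{equation}

\begin{thm}\label{MIN}
If $9\nmid P$ and there is at most one prime whose square divides $P$, then $s(Z_m)=3m+2$.
\end{thm}

\pr
If $P$ is square-free, this follows from Theorems \ref{EXI} and \ref{ORB}.
Otherwise, we are in the above situation with $\ell\geq5$.
Suppose that $s(Z_m)<3m+2$.
Then there is a monic operator $L$ of order exactly $3m+1$ with $LZ_m=0$. Its weight is $w=3P-1$.

The kernel of $L$ on $\CS$ is a proper $\Gamma$-invariant subspace containing $\CS(E^{\new})$.
By Lemma \ref{SUB}, it is $\CS(E')$ for a stable subspace $E'\supseteq E^{\new}$.
By (\ref{NEW}), the functions $L\Theta_j$, $L\Phi_j$ and $L(\tau\Phi_j)$ vanish for $\ell\nmid j$
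and change sign under $j\mapsto j+2t$. Hence $L\CS$ is spanned by those with $j$ in
$$J=\{j\mid j\mbox{ is odd},\ \ell\mid j,\ 0<j\leq t\},\qquad
|J|=\frac12\Big(\frac P{\ell^2}+1\Big)\leq\frac P{50}+\frac12 .$$

We first show that $L\Theta_j=0$ for all $j$. For $j\in J$, we have
$$L(B_j+B_{j-2t})=-2t\,L\Theta_j ,$$
and so $\ord(L\Theta_j)\geq\lambda(2P-2t)$ by (\ref{COV}) and (\ref{ORD}).
The span of the $L\Theta_j$ is $\Gamma$-invariant in weight $w$.
If it is nonzero, we apply Lemma \ref{WR}(1) to a basis chosen among them and obtain
$$12\lambda(2P-2t)\leq w+|J|-1\leq3.02P-1.5 .$$
This is impossible, since $12\lambda(2P-2t)=6P(1-1/\ell)^2-\frac12\geq3.84P-0.5$.

Consequently, $L\CS$ has a basis $\{L\Phi_j,\ L(\tau\Phi_j)\mid j\in I\}$, where $I\subseteq J$ is chosen so that
the odd parts of the $\varphi_j$ $(j\in I)$ give a basis of $E^-/(E')^-$.
Since $L\CS\not=0$, the set $I$ is not empty. For $j\in I$, we have
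$$L\Phi_j=LB_j\qquad\mbox{and}\qquad L(\tau\Phi_j)=\pm L(\tau\Phi_{P-t+j}),$$
because $P-t=\frac{\ell-1}2\cdot2t$.
Their orders are at least $\lambda(2P-j)$ and $\lambda(P-t+j)$, respectively.
The function $(2P-j)^2+(P-t+j)^2$ decreases for $j\leq t$, and so
$$12\big(\lambda(2P-j)+\lambda(P-t+j)\big)\geq\frac{3P}2\Big(\big(2-\tfrac1\ell\big)^2+1\Big)-1\geq6.36P-1 .$$
On the other hand, Lemma \ref{WR}(1) shows that the average of the left hand side over $j\in I$ is at most
$$2(w+2|I|-1)\leq6.08P-2 .$$
This is a contradiction.
\prend

\section{Counterexamples}
The estimates in the last proof do not hold for $\ell=3$. In fact, the conclusion can fail.

\begin{thm}\label{CEX}
We have $s(Z_4)=12<14$ and $s(Z_{13})\leq 40<41$.
\end{thm}

\pr
Let $m=4$, so that $P=9$, $\ell=3$ and $t=3$. By Theorem \ref{ORB}, $\dim\langle Z_4\rangle=14-2=12$.
By (\ref{NEW}), $\varphi_1$, $\varphi_5$, $\varphi_7$ and $\varphi_3+\varphi_9$ lie in $E^{\new}$.
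Put $\Psi=\Phi_3+\Phi_9$. Since $\Theta_9=0$, the space $\langle Z_4\rangle$ contains the twelve functions
$$\Phi_j,\ \tau\Phi_j,\ B_j\quad(j=1,5,7),\qquad \Psi,\quad\tau\Psi,\quad\Psi-3\Theta_3=B_3+\Phi_9 .$$
They are linearly independent by (\ref{BAS}), and so they form a basis.
By (\ref{ORD}), their orders are at least $\lambda(n)$ with
$$n=1,1,17,\quad5,5,13,\quad7,7,11,\quad3,3,9 .$$
The sum of the squares of these numbers is $828$, and hence
$$12\sum\lambda(n)=\frac{828}6-6=132=12\cdot11 .$$
By Lemma \ref{WR}, $\langle Z_4\rangle$ is the solution space of a monic equation of order $12$.
Thus $s(Z_4)=12$.

Next let $m=13$, so that $P=27$, $\ell=3$ and $t=9$. Here $\dim E^+=13$ and $\dim(E^{\new})^-=14-2=12$.
We consider the $\Gamma$-invariant space
$$U=\CS\big(E^+\oplus(E^{\new})^-\big),$$
which has dimension $37$ and contains $Z_{13}$.
It contains the $27$ functions in (\ref{BAS}) with $3\nmid j$.
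By (\ref{NEW}) and $\Phi_{33}=\Phi_{21}$, it also contains
$$\Psi_1=\Phi_3+\Phi_{21},\qquad\Psi_2=\Phi_9+\Phi_{27},\qquad\Psi_3=\Phi_{15}+\Phi_{21}$$
and their products with $\tau$. We complete these to a basis of $U$ by adding $\Theta_{21}$ and
$$\begin{array}{rcl}
\Psi_2-9\Theta_9&=&B_9+\Phi_{27},\\
\Psi_1-3\Theta_3-21\Theta_{21}&=&B_3+B_{21},\\
\Psi_1-\Psi_3-3\Theta_3+15\Theta_{15}&=&B_3-B_{15}.
\end{array}$$
By (\ref{ORD}), the orders of these ten functions are at least $\lambda(n)$ with
$$n=3,3,9,9,15,15,\quad21,27,33,39 .$$
Compared with the list for the basis (\ref{BAS}), one copy of each of $21$, $27$, $45$ and $51$ is missing, and
$$12\big(\lambda(21)+\lambda(27)+\lambda(45)+\lambda(51)\big)=\frac{5796}{18}-2=320 .$$
By (\ref{SUM}), twelve times the sum of the orders of our basis of $U$ is at least $41\cdot40-320=1320$.
Since $37\cdot36-1320=12<4\cdot4$, Lemma \ref{REM} gives a monic operator of order less than $37+4=41$
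which annihilates $U$.
\prend

We note that the indicial roots of the equation of order $12$ are $-c/24+h$, where
$$h=-4,\ -\tfrac{35}9,\ -\tfrac{11}3,\ -\tfrac{10}3\ \mbox{ (double)},\qquad
h=-\tfrac{26}9,\ -\tfrac73,\ -\tfrac53,\ 0\ \mbox{ (simple)}.$$
By the character formula of \cite{FFT}, $B_3/18$ is the supercharacter of another module of $\CA(18)$.
Its order $\lambda(15)$ is not among these roots.
Hence the minimal equation of the vacuum is not satisfied by all supercharacters.

\section{Triplet algebras}
In this section, we take $M=p$ and set $\kappa(x)=x^2/4p-1/24$.
By (\ref{Yp}), we have $pY_p=\Theta[\delta_{p-1}]+\Phi[\delta_{p-1}]$.
Therefore, by Lemma \ref{SUB} and Proposition \ref{CYC},
\begin{equation}\label{YORB}
\langle Y_p\rangle=\CS(E_p^{\new}).
\end{equation}
For $\varphi\in E_p$ and $k\in\Z$, we call
$$\Phi[\varphi],\qquad\tau\Phi[\varphi],\qquad\Phi[\varphi]-k\Theta[\varphi]$$
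the {\it triple} of $(\varphi,k)$.

\begin{thm}\label{TRI}
If $p$ is square-free, then $s(Y_p)=3p-1$.
If $4\mid p$, then $s(Y_p)\leq 9p/4$, with equality if the odd part of $p$ is square-free.
\end{thm}

\pr
A basis of $\CS(E_p)$ consists of $\Theta[\delta_0]$, $\Theta[\delta_p]$ and the triples of $(\delta_k,k)$ for $0<k<p$.
The orders of the first two are $\kappa(0)$ and $\kappa(p)$, and those of a triple are at least
$\kappa(k)$, $\kappa(k)$ and $\kappa(2p-k)$. We have
$$\sum_{k=0}^{2p-1}k^2+\sum_{k=1}^{p-1}k^2=\frac{p(2p-1)(3p-1)}2 ,$$
and so twelve times the sum of these bounds is $(3p-1)(3p-2)$.
By Lemma \ref{WR}, $\CS(E_p)$ is the solution space of a monic equation of order $3p-1$.
If $p$ is square-free, this space is $\langle Y_p\rangle$ by (\ref{YORB}).

Now let $p=4u$. The stable subspace $O_2^\perp$ contains $E_p^{\new}$, and the two are equal if the odd part of $p$ is square-free.
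It is spanned by the $\delta_k$ with $k$ odd and the $\psi_k=\delta_k-\delta_{k+p}$ with $k$ even.
The function $\psi_0$ is even and $\psi_{2u}$ is odd.
Hence $\CS(O_2^\perp)$ has the following basis, where the right column gives lower bounds for the orders:
$$\begin{array}{ll}
\mbox{the triple of }(\delta_k,k),\ k\mbox{ odd},\ 0<k<p\qquad&\kappa(k),\ \kappa(k),\ \kappa(2p-k),\\
\mbox{the triple of }(\psi_k,k),\ k\mbox{ even},\ 0<k<2u&\kappa(k),\ \kappa(k),\ \kappa(p-k),\\
\Theta[\psi_0],\ \Phi[\psi_{2u}],\ \tau\Phi[\psi_{2u}]&\kappa(0),\ \kappa(2u),\ \kappa(2u).
\end{array}$$
There are $6u+3(u-1)+3=9u$ functions.
The squares of the arguments of $\kappa$ add up to $2u(48u^2-1)$ in the first line
and to $2u(6u^2-3u+1)$ in the other two lines. Twelve times the sum of the bounds is therefore
$$\frac{12}{16u}\cdot6u^2(18u-1)-\frac{9u}2=9u(9u-1).$$
By Lemma \ref{WR}, $\CS(O_2^\perp)$ is the solution space of a monic equation of order $9u=9p/4$.
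The assertion now follows from (\ref{YORB}).
\prend

\end{document}
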